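# An elementary proof of existence and uniqueness for the equations of high-dimensional M-estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic error of a convex M-estimator with Gaussian design is described by the minimizer of a scalar potential, and by a system of four nonlinear equations. For Lipschitz losses and regularizers, Bellec and Koriyama proved that the potential has a unique minimizer, and that the system has a unique solution below the threshold of perfect recovery. Their proof uses constrained optimization in Hilbert spaces. We give a short proof based on the intermediate value theorem. For each value of the error parameter, three of the four equations have exactly one solution. The residual of the fourth equation is strictly increasing, and it is the derivative of the potential. One argument covers both the regularized and the unregularized theorem, and it removes one of the original hypotheses.

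## 1. The theorem

Let $\ell,r:\mathbb R\to\mathbb R$ be the loss and the regularizer. Let $\delta>0$ be the limiting ratio of sample size to dimension. The real random variables $Z$ and $X$ represent noise and signal, and no moment condition is imposed on them. Let $G,H$ be standard normal and independent of $(Z,X)$. Write $\|Y\|=(\mathbb EY^2)^{1/2}$. We assume:

* **(A1)** $\ell$ and $r$ are convex and $K$-Lipschitz, $\operatorname{argmin}\ell=\{0\}$, and $\mathbb P(Z\ne0)>0$.
* **(A2)** Either $\operatorname{argmin}r=\{0\}$, or $\delta>1$ and $r$ is bounded below.

For convex $f$, let $e_f(z;t)=\min_x\{f(x)+(x-z)^2/(2t)\}$, and let $\operatorname{prox}_{tf}(z)$ be the minimizer. Put
$$
\mathsf L(c,t)=\mathbb E[e_\ell(cG+Z;t)-\ell(Z)],\qquad 
\mathsf R(c,t)=\mathbb E[e_r(cH+X;t)-r(X)].
$$
These are finite by the Lipschitz condition. With the convention $\mathsf R(0,0)=0$, the *potential* is defined for $\alpha\ge0$ by
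$$
\mathsf M(\alpha)=\sup_{\beta,\sigma>0}\ \inf_{\tau>0}\Big\{\frac{\beta\tau}2+\delta\,\mathsf L\Big(\alpha,\frac\tau\beta\Big)-\frac{\alpha\sigma}2-\frac{\alpha\beta^2}{2\sigma}+\mathsf R\Big(\frac{\alpha\beta}\sigma,\frac\alpha\sigma\Big)\Big\}. \tag{1}
$$
The *system*, with unknowns $(\alpha,\beta,\kappa,\nu)\in(0,\infty)^4$, is
$$
\begin{aligned}
\alpha^2&=\mathbb E\big[(\operatorname{prox}_{r/\nu}(X+\beta H/\nu)-X)^2\big],\\
\beta^2\kappa^2&=\delta\,\mathbb E\big[(\alpha G+Z-\operatorname{prox}_{\kappa\ell}(\alpha G+Z))^2\big],\\
\nu\alpha\kappa&=\delta\,\mathbb E\big[G\,(\alpha G+Z-\operatorname{prox}_{\kappa\ell}(\alpha G+Z))\big],\\
\kappa\beta&=\mathbb E\big[H\,(\operatorname{prox}_{r/\nu}(X+\beta H/\nu)-X)\big].
\end{aligned}\tag{S}
$$
Finally, let
$$
d_\ell=\inf_{t>0}\mathbb E\operatorname{dist}(G,t\,\partial\ell(Z))^2,\qquad
d_r=\inf_{t>0}\mathbb E\operatorname{dist}(H,t\,\partial r(X))^2 .
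$$
Both lie in $[0,1]$. Set $\delta_{\rm perfect}=d_r/(1-d_\ell)$, with $\delta_{\rm perfect}=\infty$ whenever $d_\ell=1$.

**Theorem.** *Assume (A1) and (A2).*

1. *$\mathsf M$ is continuous and strictly convex on $[0,\infty)$, is $C^1$ on $(0,\infty)$, and has a unique minimizer $\alpha_*\ge0$.*
2. *The system (S) has a solution if and only if $\alpha_*>0$. The solution is then unique, and its first coordinate is $\alpha_*$.*
3. *If $\delta<\delta_{\rm perfect}$, then $\alpha_*>0$.*

This contains both main theorems of Bellec and Koriyama [1].

* The case $\operatorname{argmin}r=\{0\}$ gives their regularized theorem [1, Theorem 3.1].
* The case $r=0$, $\delta>1$ gives their unregularized theorem [1, Theorem 2.1]. Here $d_r=1$, and maximizing over $\sigma$ in (1) gives $\delta$ times their potential. The first and fourth equations of (S) say that $\nu=1/\kappa$ and $\beta=\alpha/\kappa$. The other two then have left sides $\alpha^2$ and $\alpha$, and form their system in $(\alpha,\kappa)$.

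### Previous work

The unregularized system is due to El Karoui et al. [2] and Donoho and Montanari [3], who treated strongly convex losses. Thrampoulidis, Abbasi and Hassibi [4] derived (1) and (S). They showed that the normalized squared error tends to $\alpha_*^2$, provided that $\mathsf M$ has a unique minimizer. They also gave conditions for strict convexity of $\mathsf L$, which addresses uniqueness but not existence. The Lasso was treated in [5, 6].

The general Lipschitz case was settled in [1] by a method inspired by Montanari, Ruan, Sohn and Yan [7] and Celentano, Montanari and Wei [6]. One constructs a constrained convex program in a Hilbert space, and reads off a solution of (S) from its minimizer and Lagrange multiplier. Later work also passes to a Hilbert space. Koriyama and Bellec [8] do so for single-index models. Celentano, Cheng, Pananjady and Verchand [9] do so to recover existence and uniqueness for (S) under smoothness and strong convexity. We know of no proof other than [1] in the Lipschitz setting.

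### What is new

The main contribution is the proof. The argument of [1] treats the two cases separately, in more than twenty-five lemmas. It uses Lagrange duality in Hilbert space, Paley–Zygmund bounds for coercivity, an Ornstein–Uhlenbeck averaging step, and perturbation arguments to exclude degenerate minimizers.

Our proof consists of five short lemmas and needs none of these tools. It also uses no minimax theorem, fixed point theorem or differentiation of Moreau envelopes. It relies only on basic facts about integration and about convex functions of one variable.

The statement is slightly stronger as well. Theorem 3.1 of [1] also assumes that $r$ is differentiable, or that $r$ has finitely many kinks and $X$ is unbounded. We do not need this, so the $\ell_1$ penalty with a bounded signal is now covered.

We retain three ideas from [1]: the treatment of the equality case in Lemma 3, the test functions for the upper bound in Lemma 5, and the small-scale limit of the proximal map as the source of $\delta_{\rm perfect}$. No result of [1] is used.

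## 2. Rescaling

We measure errors in units of $\alpha$. For $0<\alpha<\infty$, define the random functions
$$
f_\alpha(x)=\frac{\ell(Z+\alpha x)-\ell(Z)}{\alpha},\qquad g_\alpha(x)=\frac{r(X+\alpha x)-r(X)}{\alpha}.
$$
They are convex and $K$-Lipschitz in $x$, vanish at $x=0$, and are nondecreasing in $\alpha$. Hence they extend to continuous functions of $(\alpha,x)\in[0,\infty]\times\mathbb R$.

For $0<\alpha<\infty$ we have $\partial f_\alpha(x)=\partial\ell(Z+\alpha x)$ and $\partial g_\alpha(x)=\partial r(X+\alpha x)$. At $\alpha=0$ the two functions are directional derivatives, so
$$
\partial f_0(x)\subset\partial\ell(Z),\qquad \partial g_0(x)\subset\partial r(X). \tag{2}
$$
At the other end, $f_\infty(x)=\lim_{\alpha\to\infty}(\ell(\alpha x)-\ell(0))/\alpha\ge\ell(x)-\ell(0)$. Since $r$ is bounded below, we get
$$
f_\infty(x)>0\ \text{ for }x\neq0,\qquad g_\infty\ge0. \tag{3}
$$

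For a *point* $\theta=(\alpha,k,\beta,\sigma)\in[0,\infty]\times(0,\infty)^3$, define four random variables:
$$
\begin{aligned}
v&=\operatorname*{argmin}_x\Big\{f_\alpha(x)+\frac{(x-G)^2}{2k}\Big\},& u&=\frac{G-v}k\in\partial f_\alpha(v),\\
w&=\operatorname*{argmin}_y\Big\{g_\alpha(y)-\beta Hy+\frac{\sigma y^2}2\Big\},& s&=\beta H-\sigma w\in\partial g_\alpha(w).
\end{aligned}
$$
The pair $(u,v)$ depends only on $(\alpha,k)$, and $(s,w)$ only on $(\alpha,\beta,\sigma)$. Call $\theta$ *balanced* if
$$
\beta=\sqrt\delta\,\|u\|,\qquad \|w\|=1,\qquad k\beta=\mathbb E[Hw], \tag{B}
$$
and define its *residual* by
$$
\Delta=\delta\,\mathbb E[Gu]-\sigma .
$$
For $0<\alpha<\infty$, substitute $\kappa=\alpha k$ and $\nu=\sigma/\alpha$. Then
$$
\operatorname{prox}_{r/\nu}(X+\beta H/\nu)-X=\alpha w,\qquad \alpha G+Z-\operatorname{prox}_{\kappa\ell}(\alpha G+Z)=\kappa u .
$$
Thus **(S) says exactly that $\theta$ is balanced and $\Delta=0$.**

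We use four elementary facts.

**(F1)** *We have $|u|,|s|\le K$, so $v$ and $w$ are unbounded. All four variables are continuous functions of $\theta$ with values in $L^2$, including at $\alpha=0$ and $\alpha=\infty$.*

The bound holds because $u$ and $s$ are subgradients. For continuity, let $\theta_n\to\theta$ and fix $(G,Z)$. Then $|v_n|\le|G|+k_nK$. Every limit point of $v_n$ minimizes the limiting objective, and so equals $v$. Now apply dominated convergence. The argument for $w$ is the same.

**(F2)** *If $\xi_n\in\partial\ell(Y_n)$ and $\|\xi_n\|\to0$, then $Y_n\to0$ in probability. The same holds for $r$ if $\operatorname{argmin}r=\{0\}$.*

Indeed, outside any neighbourhood of the unique minimizer, the subgradients are bounded away from zero.

**(F3)** *Let $0<\alpha<\infty$ and fix $Z$. Then $u$ is a continuous function of $G$ that vanishes exactly at $G=-Z/\alpha$. As $G\to+\infty$, it tends to $\ell'(+\infty)\in(0,K]$.*

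Indeed, proximal maps are continuous, and $u=0$ if and only if $0\in\partial\ell(Z+\alpha G)$. For the limit, use $u\in\partial\ell(Z+\alpha v)$ and $v\ge G-kK$.

**(F4)** *Let $\varphi(\beta)=\mathbb E[\,|H|(\beta|H|-K)_+]$, which is positive and continuous for $\beta>0$. Then*
$$
\varphi(\beta)\le\sigma\,\mathbb E[Hw]\le\sigma\|w\|\le\beta+K,\qquad \sigma\,\mathbb E[Hw]\le\beta .
$$

For fixed $X$, the map $H\mapsto\sigma w$ is nondecreasing and $\beta$-Lipschitz, and it differs from $\beta H$ by at most $K$. Hence, for $h\ge0$,
$$
(\beta h-K)_+\le\sigma\,\frac{w(h)-w(-h)}2\le\beta h .
$$
Put $h=|H|$, multiply by $|H|$ and take expectations. This gives $\varphi(\beta)\le\sigma\mathbb E[Hw]\le\beta$. The other two inequalities are Cauchy–Schwarz and the triangle inequality.

## 3. The curve of balanced points

Throughout this section $0<\alpha<\infty$.

**Lemma 1.** *Given $\alpha$ and $\beta$, there is exactly one $\sigma$ with $\|w\|=1$. It lies in $[\varphi(\beta),\beta+K]$ and is continuous in $\beta$.*

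*Proof.* Existence and the bounds follow from (F1), (F4) and the intermediate value theorem. If $\sigma$ and $\sigma'$ both work, monotonicity of $\partial g_\alpha$ gives
$$
0\le\mathbb E[(s-s')(w-w')]=(\sigma+\sigma')(\mathbb E[ww']-1).
$$
So $w=w'$. Then $(\sigma-\sigma')w=s'-s$ is bounded while $w$ is not, so $\sigma=\sigma'$. Finally, a locally bounded function with closed graph is continuous. ∎

The next lemma is the one substantial estimate in the proof. It is uniform in $\alpha$, which will let us pass to the limits $\alpha\to0$ and $\alpha\to\infty$.

**Lemma 2.** *There is a constant $\beta_0>0$ such that $\beta\ge\beta_0$ at every point satisfying*
$$
\beta=\sqrt\delta\,\|u\|,\qquad\|w\|=1,\qquad k\beta\le\mathbb E[Hw].
$$

*Proof.* At such a point,
$$
\sqrt\delta\,(1-\mathbb E[Gv])\le\sqrt\delta\,\|G-v\|=k\beta\le\mathbb E[Hw]\le1. \tag{4}
$$
Suppose $\beta_n\to0$ along a sequence of such points. We may assume that $\alpha_n\to\bar\alpha\in[0,\infty]$. By (4), $v_n$ is bounded in $L^2$.

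Since $\|u_n\|\to0$, (F2) gives $Z+\alpha_nv_n\to0$ in probability. As $\mathbb P(Z\ne0)>0$, this forces $\bar\alpha>0$. Thus $v_n\to-Z/\bar\alpha$ in probability, where $Z/\infty=0$. The limit is in $L^2$ by Fatou's lemma, and it is independent of $G$. The variables $Gv_n$ are uniformly integrable by Cauchy–Schwarz, so $\mathbb E[Gv_n]\to0$. Now (4) gives
$$
\sqrt\delta\le\liminf_n\mathbb E[Hw_n]\le1. \tag{5}
$$
If $\delta>1$, this is a contradiction.

Otherwise $\operatorname{argmin}r=\{0\}$. By (F4) and (5), $\sigma_n\le\beta_n/\mathbb E[Hw_n]\to0$, so $\|s_n\|\le\beta_n+\sigma_n\to0$. The argument just given, applied to $r$, yields $w_n\to-X/\bar\alpha$ in probability and $\mathbb E[Hw_n]\to0$. This contradicts (5). ∎

We next record an identity. For balanced points $\theta$ and $\theta'$, put
$$
A=\beta\beta'-\delta\,\mathbb E[uu'],\qquad B=1-\mathbb E[ww'] .
$$
Both are nonnegative by Cauchy–Schwarz. Substituting $v=G-ku$ and $s'=\beta'H-\sigma'w'$, and using $\mathbb E[Hw]=k\beta$, gives
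$$
\delta\,\mathbb E[u'v]+\mathbb E[s'w]=\Delta'+kA+\sigma'B. \tag{6}
$$
In particular, for $\theta'=\theta$,
$$
\delta\,\mathbb E[uv]+\mathbb E[sw]=\Delta. \tag{7}
$$
This calculation uses only (B), so it is also valid at $\alpha=0$ and $\alpha=\infty$.

**Lemma 3.** *If $\theta\ne\theta'$ are balanced, then $(\alpha-\alpha')(\Delta-\Delta')>0$.*

*Proof.* By monotonicity of $\partial\ell$ and $\partial r$, and then by (6) and (7),
$$
\begin{aligned}
0&\le\delta\,\mathbb E[(u-u')(\alpha v-\alpha'v')]+\mathbb E[(s-s')(\alpha w-\alpha'w')]\\
&=(\alpha-\alpha')(\Delta-\Delta')-(\alpha k+\alpha'k')A-(\alpha\sigma'+\alpha'\sigma)B .
\end{aligned}
$$
It suffices to show that $A=0$ implies $\theta=\theta'$.

If $A=0$, then $u/\beta=u'/\beta'$ almost surely. By Fubini's theorem and continuity, there is a value $Z=z\ne0$ at which this holds for every value of $G$. We now apply (F3). Comparing zeros gives $\alpha=\alpha'$, and letting $G\to+\infty$ gives $\beta=\beta'$. Lemma 1 then gives $\sigma=\sigma'$, and the last equation of (B) gives $k=k'$. ∎

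**Lemma 4.** *For each $\alpha\in(0,\infty)$ there is exactly one balanced point $\theta(\alpha)$. Its coordinates $(k,\beta,\sigma)$ stay in a fixed compact subset of $(0,\infty)^3$. Its residual $\Delta(\alpha)$ is continuous and strictly increasing.*

*Proof.* Fix $\alpha$. For $k>0$, put $\beta=\sqrt\delta\|u\|\in(0,\sqrt\delta K]$ and take $\sigma$ from Lemma 1. We need a zero of the continuous function
$$
q(k)=k\beta-\mathbb E[Hw].
$$
If $q(k)\le0$, Lemma 2 gives $k\beta_0\le k\beta\le1$. So $q(k)>0$ for $k>1/\beta_0$.

As $k\to0$, we have $Z+\alpha v\to Z+\alpha G\ne0$ almost surely, so $\beta$ stays away from zero by (F2). Hence $\mathbb E[Hw]\ge\varphi(\beta)/(\beta+K)$ stays away from zero, while $k\beta\to0$. So $q(k)<0$ for small $k$, and $q$ has a zero.

Uniqueness and strict monotonicity follow from Lemma 3. By Lemmas 1 and 2 and (F4), every balanced point satisfies
$$
\beta_0\le\beta\le\sqrt\delta K,\qquad\varphi(\beta)\le\sigma\le\beta+K,\qquad\frac{\varphi(\beta)}{\beta+K}\le k\beta\le1 .
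$$
These inequalities define the compact set. By (F1), the map $\alpha\mapsto\theta(\alpha)$ has closed graph. It is therefore continuous, and so is $\Delta(\alpha)$. ∎

**Lemma 5.** *$\mathsf M$ is finite and continuous on $[0,\infty)$, and $\mathsf M'(\alpha)=\Delta(\alpha)$ for $\alpha>0$.*

*Proof.* For $a>0$, expanding the square in $\mathsf R$ shows that $\mathsf M(a)=\sup_{b,c>0}\inf_{\tau>0}D$, where
$$
\begin{aligned}
D=\frac{b\tau}2-\frac{ac}2&+\delta\,\mathbb E\min_x\Big\{\ell(Z+x)-\ell(Z)+\frac b{2\tau}(x-aG)^2\Big\}\\
&+\mathbb E\min_y\Big\{r(X+y)-r(X)-bHy+\frac c{2a}y^2\Big\}.
\end{aligned}
$$
Take the balanced point $\theta(\alpha)$, and put $V=\alpha\,(\delta\,\mathbb Ef_\alpha(v)+\mathbb Eg_\alpha(w))$.

*Upper bound.* Let $a=\alpha$, and choose $\tau=\alpha k\beta$, $x=\alpha v$, $y=\alpha w$. By (B),
$$
\delta\|x-\alpha G\|^2=\tau^2,\qquad\mathbb E[Hy]=\tau,\qquad\|y\|=\alpha .
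$$
All terms containing $b$ or $c$ cancel, leaving $D\le V$. Hence $\mathsf M(\alpha)\le V$.

*Lower bound.* Let $a,\tau>0$ be arbitrary, and choose $(b,c)=(\beta,\sigma)$. Replace $\ell$ and $r$ by their supporting lines:
$$
\ell(Z+x)\ge\ell(Z+\alpha v)+u(x-\alpha v),\qquad r(X+y)\ge r(X+\alpha w)+s(y-\alpha w).
$$
The remaining minimizations are quadratic. By (B) and $s-\beta H=-\sigma w$,
$$
\delta\,\mathbb E\min_x\Big\{ux+\frac\beta{2\tau}(x-aG)^2\Big\}=a\delta\,\mathbb E[Gu]-\frac{\beta\tau}2,
$$
$$
\mathbb E\min_y\Big\{(s-\beta H)y+\frac\sigma{2a}y^2\Big\}=-\frac{a\sigma}2 .
$$
Adding the terms and using (7) gives $D\ge V-\alpha\Delta(\alpha)+a\Delta(\alpha)$ for every $\tau$.

The two bounds show that $\mathsf M(\alpha)=V$ and
$$
\mathsf M(a)\ge\mathsf M(\alpha)+(a-\alpha)\Delta(\alpha)\qquad(a,\alpha>0).
$$
Exchanging $a$ and $\alpha$, we see that the difference quotient of $\mathsf M$ lies between $\Delta(\alpha)$ and $\Delta(a)$. Since $\Delta$ is continuous, $\mathsf M'=\Delta$.

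It remains to check continuity at $0$. By (4), $|V|\le\alpha K(\delta\|v\|+1)\to0$ as $\alpha\to0$. Also $-K^2t/2\le\mathsf L(0,t)\le0$. So at $\alpha=0$ the infimum in (1) is at most $0$, with equality when $\beta\ge\sqrt\delta K$. Hence $\mathsf M(0)=0$. ∎

## 4. Proof of the theorem

By Lemmas 4 and 5, $\mathsf M$ is continuous on $[0,\infty)$, and on $(0,\infty)$ it has the continuous, strictly increasing derivative $\Delta$. So $\mathsf M$ is strictly convex. The solutions of (S) correspond one-to-one to the zeros of $\Delta$, that is, to the positive minimizers of $\mathsf M$. All three assertions therefore follow once we show that
$$
\Delta(\infty)>0,\qquad\text{and}\qquad \Delta(0+)<0\ \text{ if }\ \delta<\delta_{\rm perfect}.
$$
By the compactness in Lemma 4, $\theta(\alpha)$ has a limit point as $\alpha\to\infty$, and one as $\alpha\to0$. By (F1), these two points are balanced, and their residuals are $\Delta(\infty)$ and $\Delta(0+)$.

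**The point with $\alpha=\infty$.** The subgradient inequality gives $uv\ge f_\infty(v)$ and $sw\ge g_\infty(w)$. The variable $v$ is unbounded, so it is not almost surely zero. By (7) and (3),
$$
\Delta(\infty)\ge\delta\,\mathbb Ef_\infty(v)+\mathbb Eg_\infty(w)>0 .
$$

**The point with $\alpha=0$.** By (2), $u\in\partial\ell(Z)$. So for every $t>0$,
$$
d_\ell\le\|G-tu\|^2=1-2t\,\mathbb E[Gu]+t^2\|u\|^2 .
$$
Optimizing over $t$ gives $\mathbb E[Gu]\le\|u\|\sqrt{1-d_\ell}$, and therefore
$$
\Delta(0+)\le\beta\sqrt{\delta(1-d_\ell)}-\sigma .
$$
If $d_\ell=1$, the right side is negative. If $d_\ell<1$, we use $s\in\partial r(X)$ to get
$$
\sigma=\|\sigma w\|=\beta\,\|H-s/\beta\|\ge\beta\sqrt{d_r}.
$$
Thus $\Delta(0+)\le\beta\big(\sqrt{\delta(1-d_\ell)}-\sqrt{d_r}\big)$, which is negative when $\delta<\delta_{\rm perfect}$. ∎

## References

1. P. C. Bellec and T. Koriyama, *Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators*, arXiv:2312.13254.
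2. N. El Karoui, D. Bean, P. J. Bickel, C. Lim and B. Yu, *On robust regression with high-dimensional predictors*, Proc. Natl. Acad. Sci. USA 110 (2013).
3. D. Donoho and A. Montanari, *High dimensional robust M-estimation: asymptotic variance via approximate message passing*, Probab. Theory Related Fields 166 (2016).
4. C. Thrampoulidis, E. Abbasi and B. Hassibi, *Precise error analysis of regularized M-estimators in high dimensions*, IEEE Trans. Inform. Theory 64 (2018); arXiv:1601.06233.
5. L. Miolane and A. Montanari, *The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning*, Ann. Statist. 49 (2021).
6. M. Celentano, A. Montanari and Y. Wei, *The Lasso with general Gaussian designs with applications to hypothesis testing*, Ann. Statist. 51 (2023).
7. A. Montanari, F. Ruan, Y. Sohn and J. Yan, *The generalization error of max-margin linear classifiers*, arXiv:1911.01544.
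8. T. Koriyama and P. C. Bellec, *Phase transitions for the existence of unregularized M-estimators in single index models*, arXiv:2501.03163.
9. M. Celentano, C. Cheng, A. Pananjady and K. A. Verchand, *State evolution beyond first-order methods I: Rigorous predictions and finite-sample guarantees*, arXiv:2507.19611.
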